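\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\Sym{\operatorname{Sym}}
\def\cA{\mathcal A}
\def\cJ{\mathcal J}
\def\fn{\mathfrak n}

\begin{document}

\title[Rees rings and a weighted substitution]{The bi-graded equations of a Rees ring by way of a weighted substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A30; Secondary 14H50, 13D02}

\begin{abstract}
Let $I$ be a height two ideal of $k[x,y]$, minimally generated by three forms of degree $d$, whose Hilbert--Burch matrix has column degrees $d_1<d_2$ and a generalized zero in the first column. Let $\cA$ be the kernel of the map from the symmetric algebra of $I$ onto the Rees algebra. Kustin, Polini, and Ulrich proved that $\cA_{\ge d_1-1}$ is free over $k[T_1,T_2,T_3]$, and they found the bi-degrees of a basis and of a minimal set of ideal generators. We give a short, elementary proof over an arbitrary field. A substitution followed by a division identifies the bi-graded components in question with graded components of a weighted polynomial ring in three variables. The table of bi-degrees then appears as the Hilbert function of two relatively prime binary forms, repeated in each row. The proof also produces the generators.
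\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

\begin{center}{\sc Table of Contents}\end{center}
\begin{enumerate}
\item[\ref{intro}.] Introduction.
\item[\ref{subst}.] Substitution and division.
\item[\ref{main}.] The structure of $\cA_{\ge d_1-1}$.
\item[\ref{explicit}.] An Application: Explicit generators.
\end{enumerate}

\bigskip

Three relatively prime, linearly independent forms of degree $d$ in $R=k[x,y]$ parameterize a rational plane curve $\mathcal C$. The ideal $I$ that they generate is presented by a $3\times 2$ matrix $\varphi$ with column degrees $d_1\le d_2$, where $d_1+d_2=d$. The Rees algebra $R[It]$ is the coordinate ring of the graph of the parameterization. Both it and the symmetric algebra $\Sym(I)$ are bi-graded quotients of $B=R\otimes_kS$, where $S=k[T_1,T_2,T_3]$. The equations of $\Sym(I)$ are read from $\varphi$, so the equations of the graph are known once one knows
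$$\cA=\ker\bigl(\Sym(I)\to R[It]\bigr).$$

Suppose that $d_1<d_2$ and that the first column of $\varphi$ has a generalized zero, that is, its entries are linearly dependent over $k$. For a birational parameterization over an algebraically closed field, this says that $\mathcal C$ has a point of multiplicity $d_2$. Under this hypothesis Kustin, Polini, and Ulrich determined the part $\cA_{\ge d_1-1}$ of $\cA$ that has degree at least $d_1-1$ in $x,y$, both as an $S$-module \cite[Theorem 3.3 and Table 3.5]{KPU} and as a $B$-module \cite[Corollary 3.10]{KPU}. We prove these results in full as Theorem \ref{Smod} and Corollary \ref{Bmod}. The first takes the form of a single formula:
$$\cA_i\simeq\bigoplus_{j\ge 2}S(-j)^{H(i+jd_1-d)}\qquad\text{for all }i\ge d_1-1,$$
where $H$ is the function whose non-zero values, starting with $H(0)$, are $1,2,\dots,d_1,\dots,2,1$.

Here is the argument in outline. One may write $I=(pf_1,pf_2,h)$, with $f_1,f_2$ of degree $d_1$. Give a new variable $z$ the degree $d_1$ and substitute $(f_1,f_2,z)$ for $(T_1,T_2,T_3)$. A bi-homogeneous polynomial is an equation of the Rees algebra exactly when the result is divisible by $pz-h$. Carrying out the division gives
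$$\cA_{(i,j)}\simeq k[x,y,z]_{\,i+jd_1-d}\qquad\text{for }d_1-1\le i\le d_2-1.$$
The $S$-module structure follows because $k[x,y,z]$ is free over $k[f_1,f_2,z]$. The $B$-module structure follows because every monomial other than $1$ is divisible by a variable. Beyond the Hilbert--Burch theorem, we use only the lemmas of Gauss and Nakayama and the Hilbert series of $R/(f_1,f_2)$.

The proof in \cite{KPU} passes through Jouanolou's duality between $\cA$ and $\Sym(I)$ and bounds the degrees of syzygies with a Buchsbaum--Rim complex. It then treats the $B$-module structure by linkage and an eigenvector argument. Independently, Cortadellas Ben\'itez and D'Andrea \cite[Theorem 2.10]{CD} constructed, by means of Sylvester forms, the generators that we call $w_j$, and showed that they belong to a minimal generating set. The weight $i+jd_1$ already occurs in their argument.

The closest work is that of Madsen \cite{M}, which builds on \cite{KPU11} and applies to any number of forms, with or without a generalized zero. The idea of passing to a polynomial ring in which the equations become the multiples of one element is due to him; see also \cite{CCD}. In our situation his ring is $R[t_1,t_2]$, with $(T_1,T_2,T_3)\mapsto(f_1t_1,f_2t_1,t_2)$, and our substitution is the result of setting $t_1=1$. Accordingly, Lemma \ref{image} and Proposition \ref{key} are dehomogenized special cases of \cite[Theorem 2.9(a) and Proposition 3.1]{M}. Madsen derives those results from a double dual, a regularity bound, saturation, and an integral extension to the coordinate ring of a scroll. He then finds the minimal generators of $xy$-degree at least $d_1$ \cite[Corollary 3.13]{M}. A further analysis \cite[Section 4]{M} gives $S$-module generators, which in his generality need not be minimal.

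Our proof is simpler in two respects. First, the comparison with the polynomial ring is reduced to the factor theorem and one dimension count. Second, once $t_1=1$, that ring is a \emph{finite free} $S$-module. One basis of it then gives the freeness, the ranks, and the degrees for all of the $\cA_i$ at once. No result from the papers above is used in the proof.

If $M$ is a bi-graded $B$-module, then $M_{(i,j)}$ is its component of degree $i$ in $x,y$ and degree $j$ in $T_1,T_2,T_3$. We write $M_i$ for the graded $S$-module $\bigoplus_jM_{(i,j)}$, and $M_{\ge i}$ for the $B$-module $\bigoplus_{i'\ge i}M_{i'}$.

\section{Substitution and division.}\label{subst}

\begin{data}\label{data}
Let $k$ be any field, $R=k[x,y]$, $S=k[T_1,T_2,T_3]$, and $B=R\otimes_kS$. Let $I$ be an ideal of height two in $R$, minimally generated by forms $h_1,h_2,h_3$ of degree $d$. Let $\varphi$ be a homogeneous Hilbert--Burch matrix for these forms. Assume that its column degrees satisfy $d_1<d_2$ and that the entries of its first column are linearly dependent over $k$. Let $\cJ$ be the kernel of the $R$-algebra map $B\to R[It]$ given by $T_\ell\mapsto h_\ell t$. Set $[g_1,g_2]=[T_1,T_2,T_3]\,\varphi$, so that $\cA=\cJ/(g_1,g_2)$.
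\end{data}

After a linear change of the $h_\ell$, and the corresponding change of the $T_\ell$, we have
$$\varphi=\begin{bmatrix}-f_2&-q_1\\ f_1&-q_2\\ 0&p\end{bmatrix},\qquad
g_1=f_1T_2-f_2T_1,\qquad g_2=pT_3-q_1T_1-q_2T_2.$$
By the Hilbert--Burch theorem, $d=d_1+d_2$ and, up to a scalar that does not affect $\cJ$,
$$(h_1,h_2,h_3)=(pf_1,\,pf_2,\,h),\qquad\text{where }h=q_1f_1+q_2f_2.$$
The height two ideal $I$ lies in $(f_1,f_2)$ and in $(p,h)$. Hence each of these pairs consists of non-zero, relatively prime forms.

Let $W=R[z]$, graded by $\deg x=\deg y=1$ and $\deg z=d_1$. Define an $R$-algebra map
$$\sigma:B\to W,\qquad \sigma(F)=F(f_1,f_2,z).$$
Then $\sigma(g_1)=0$, and $g:=\sigma(g_2)=pz-h$ is homogeneous of degree $d$.

We use the factor theorem in the form supplied by Gauss's lemma. If $a,b\in R$ are non-zero and relatively prime, then a polynomial in $R[z]$ that vanishes at $z=b/a$ is divisible in $R[z]$ by $az-b$. Equivalently, a form in $T_1,T_2$ over $R$ that vanishes at $(a,b)$ is divisible by $aT_2-bT_1$.

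\begin{lemma}\label{image}
In the setting of Data \ref{data}, let $i\ge d_1-1$ and $j\ge0$. Then $\sigma$ maps $B_{(i,j)}$ onto the space of elements of $W_{i+jd_1}$ of degree at most $j$ in $z$, with kernel $g_1B_{(i-d_1,j-1)}$.
\end{lemma}

\begin{proof}
We may treat each power of $T_3$ separately. Thus it suffices to consider, for $n\ge0$, the map
\begin{equation}\label{ev}
R_i\otimes k[T_1,T_2]_n\longrightarrow R_{i+nd_1},\qquad F\mapsto F(f_1,f_2).
\end{equation}
By the factor theorem its kernel is $g_1\cdot(R_{i-d_1}\otimes k[T_1,T_2]_{n-1})$. Since $i-d_1\ge-1$, its image has dimension
$$(i+1)(n+1)-(i-d_1+1)\,n=i+nd_1+1.$$
This is the dimension of $R_{i+nd_1}$, so \eqref{ev} is onto.
\end{proof}

It is convenient to retain $g_2$ for the moment. Set
$$N=(\cJ/g_1B)_{\ge d_1-1}.$$
Then $\cA_{\ge d_1-1}=N/Bg_2$, and $\cA_i=N_i$ for $d_1-1\le i\le d_2-1$.

\begin{proposition}\label{key}
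In the setting of Data \ref{data}, the rule $\theta(F)=\sigma(F)/g$ defines a map $\theta:N\to W$ with $\theta(g_2)=1$ and $\theta(bF)=\sigma(b)\theta(F)$ for $b\in B$. For $i\ge d_1-1$, it restricts to an isomorphism
$$N_{(i,j)}\ \simeq\ \{\,Q\in W_{i+jd_1-d}\mid \deg_zQ<j\,\}.$$
If $i<d$, then the right side is all of $W_{i+jd_1-d}$.
\end{proposition}

\begin{proof}
If $F\in B_{(i,j)}$, then $F(h_1,h_2,h_3)=p^jF(f_1,f_2,h/p)$. Hence $F\in\cJ$ if and only if $\sigma(F)$ vanishes at $z=h/p$, that is, if and only if $g$ divides $\sigma(F)$. So $\theta$ is defined, and the two identities are clear. By Lemma \ref{image}, $\sigma$ identifies $N_{(i,j)}$ with the multiples of $g$ that have degree $i+jd_1$ and have degree at most $j$ in $z$. Dividing by $g$ lowers these degrees by $d$ and by $1$, respectively. Finally, if $i<d$, then $i+jd_1-d<jd_1$, and so the condition on $\deg_zQ$ holds automatically.
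\end{proof}

\section{The structure of $\cA_{\ge d_1-1}$.}\label{main}

Let $H$ be the Hilbert function of $R/(f_1,f_2)$. As $f_1,f_2$ is a regular sequence,
$$\sum_nH(n)u^n=\frac{(1-u^{d_1})^2}{(1-u)^2}=(1+u+\dots+u^{d_1-1})^2.$$
Thus $H(n)=\min\{n+1,\,2d_1-1-n\}$ for $0\le n\le 2d_1-1$, and $H(n)=0$ otherwise. Fix a set $E$ of forms in $R$, with $1\in E$, whose classes are a $k$-basis of $R/(f_1,f_2)$. The next lemma is standard; we include its proof.

\begin{lemma}\label{free}
If $S$ acts on $W$ through $\sigma$, then $W$ is a free $S$-module with basis $E$.
\end{lemma}

\begin{proof}
Since $W/(f_1,f_2,z)=R/(f_1,f_2)$, the set $E$ generates $W$ by the graded Nakayama lemma. Give each $T_\ell$ the degree $d_1$. The free $S$-module on $E$ then has Hilbert series
$$\frac{\sum_nH(n)u^n}{(1-u^{d_1})^3}=\frac1{(1-u)^2(1-u^{d_1})}.$$
This is the Hilbert series of $W$, so there are no relations.
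\end{proof}

\begin{theorem}\label{Smod}
In the setting of Data \ref{data}, there is an isomorphism of graded $S$-modules
\begin{equation}\label{formula}
\cA_i\simeq\bigoplus_{j\ge2}S(-j)^{H(i+jd_1-d)}
\end{equation}
for every $i\ge d_1-1$. In particular, suppose that $d_1-1\le i\le d_2-1$, and write $d+d_1-1-i=\alpha d_1+\beta$ with $0\le\beta<d_1$. Then
\begin{equation}\label{balanced}
\cA_i\simeq S(-\alpha)^{d_1-\beta}\oplus S(-\alpha-1)^{\beta}.
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{balanced} says that $\cA_i$ is free of rank $d_1$, with shifts that differ by at most one and have sum $d+d_1-1-i$. This is \cite[Theorem 3.3]{KPU}. For $d_2-1\le i\le d-2$, formula \eqref{formula} reads $\cA_i\simeq S(-2)^{d-1-i}$, which is the rest of \cite[Table 3.5]{KPU}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Smod}]
First let $i<d$. By Proposition \ref{key}, $\theta$ is an $S$-module isomorphism from $N_i$ to $\bigoplus_jW_{i+jd_1-d}$, the sum of all components of $W$ whose degree is congruent to $i-d$ modulo $d_1$. By Lemma \ref{free}, this sum is free on the elements of $E$ that it contains. Thus $N_i$ has a basis with $H(i+jd_1-d)$ elements of $T$-degree $j$, for each $j\ge1$, and no others.

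To pass to $\cA_i$ we factor out the $S$-module generated by $g_2R_{i-d_2}$. This space equals $N_{(i,1)}$, because $\theta$ maps both onto $R_{i-d_2}$. So we delete exactly the basis elements of $T$-degree $1$, and \eqref{formula} follows.

Next let $i\ge d$. Then $i-d_2\ge d_1$, so for $j\ge 1$ Lemma \ref{image} and Proposition \ref{key} give
$$\theta(g_2B_{(i-d_2,j-1)})=\sigma(B_{(i-d_2,j-1)})=\theta(N_{(i,j)}).$$
Hence $\cA_i=0$. The exponents in \eqref{formula} vanish as well.

For \eqref{balanced}, note that $\alpha\ge2$ and $i+jd_1-d=(j-\alpha+1)d_1-1-\beta$. The value of $H$ at this integer is $d_1-\beta$ for $j=\alpha$, is $\beta$ for $j=\alpha+1$, and is zero for all other $j$.
\end{proof}

\begin{corollary}\label{Bmod}
In the setting of Data \ref{data}, write $d=\nu d_1+r$ with $0\le r<d_1$. For $2\le j\le\nu-1$, the space $\cA_{(d-jd_1,j)}$ has dimension one; let $w_j$ span it. Then any homogeneous $S$-basis of $\cA_{d_1-1}$, together with $w_2,\dots,w_{\nu-1}$, is a minimal generating set for the $B$-module $\cA_{\ge d_1-1}$. The bi-degrees of these generators are as follows:
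\begin{enumerate}
\item[\rm(1)] $(d_1-1,\nu)$, which occurs $d_1-r$ times;
\item[\rm(2)] $(d_1-1,\nu+1)$, which occurs $r$ times; and
\item[\rm(3)] $(d-jd_1,j)$, which occurs once for each $j$ with $2\le j\le \nu-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\fn=(x,y,T_1,T_2,T_3)B$. By Nakayama's lemma, minimal generating sets of $N$ correspond to bases of $N/\fn N$. In the lowest $xy$-degree, $d_1-1$, a basis of $N/\fn N$ is given by any homogeneous $S$-basis of $N_{d_1-1}=\cA_{d_1-1}$. Its bi-degrees are (1) and (2), by \eqref{balanced}. Now let $i\ge d_1$, and apply Proposition \ref{key}.

Suppose that $i+jd_1>d$. Then $\theta(N_{(i,j)})$ is spanned by monomials of positive degree. Each of them is $x$ or $y$ times a monomial in $\theta(N_{(i-1,j)})$, or is $z$ times a monomial in $\theta(N_{(i,j-1)})$. Therefore
$$N_{(i,j)}=xN_{(i-1,j)}+yN_{(i-1,j)}+T_3N_{(i,j-1)}\subset\fn N.$$

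If $i+jd_1<d$, or if $j=0$, then $N_{(i,j)}=0$.

There remain the bi-degrees with $i+jd_1=d$ and $j\ge1$; here $i\ge d_1$ means $j\le\nu-1$. In these bi-degrees $N_{(i,j)}\simeq W_0=k$. Moreover $(\fn N)_{(i,j)}=0$, because $N_{(i-1,j)}$ and $N_{(i,j-1)}$ vanish. So each contributes exactly one minimal generator of $N$.

For $j=1$ this generator is $g_2$. For $j\ge2$ we have $i<d_2$, so $N_{(i,j)}=\cA_{(i,j)}$ and the generator is $w_j$. Omitting $g_2$ leaves a minimal generating set of $N/Bg_2=\cA_{\ge d_1-1}$.
\end{proof}

Corollary \ref{Bmod} is \cite[Corollary 3.10]{KPU}, where the generators in (3) are indexed by $\lambda=\nu-j$.

\begin{example}
The table below shows the exponents in \eqref{formula} for $d_1=3$ and $d_2=10$. Row $j$ is the sequence $1,2,3,2,1$, placed so as to begin at $i=d-jd_1$ and cut off to the left of $i=d_1-1$. Stars mark the minimal generators over $B$.
$$\begin{array}{c|cccccccccc}
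j=5&1^*&&&&&&&&&\\
j=4&2^*&3&2&1&&&&&&\\
j=3&&&1^*&2&3&2&1&&&\\
j=2&&&&&&1^*&2&3&2&1\\ \hline
i&2&3&4&5&6&7&8&9&10&11
\end{array}$$
\end{example}

\section{An Application: Explicit generators.}\label{explicit}

To write down generators one only has to invert $\theta$. For $i\ge d_1-1$ and $a\in R_{i+nd_1}$ with $n\ge0$, let $[a]_i$ be a preimage of $a$ under \eqref{ev}. In other words, express $a$ as a form in $f_1,f_2$ with coefficients in $R_i$, and replace $f_1,f_2$ by $T_1,T_2$. The result is unique modulo $g_1$. Differences of such preimages are also used in \cite[Section 2]{CCD}, for curves on scrolls.

\begin{corollary}\label{gens}
In the setting of Data \ref{data}, let $d_1-1\le i\le d_2-1$. The polynomials
$$G_{e,i}=[ep]_i\,T_3-[eh]_i,\qquad\text{for $e\in E$ with }\deg e\equiv i-d\pmod{d_1},$$
represent an $S$-basis of $\cA_i$. In Corollary \ref{Bmod} one may take $w_j=G_{1,\,d-jd_1}$.
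\end{corollary}

\begin{proof}
Write $\deg e=i+jd_1-d$; then $j\ge2$. The forms $ep$ and $eh$ have degrees $i+(j-1)d_1$ and $i+jd_1$. So $G_{e,i}$ is defined and lies in $B_{(i,j)}$, and $\sigma(G_{e,i})=eg$. Hence $G_{e,i}\in\cJ$ and $\theta(G_{e,i})=e$. These are the basis elements found in the proof of Theorem \ref{Smod}.
\end{proof}

When $d_1=2$, the only component of $\cA$ outside $\cA_{\ge d_1-1}$ is $\cA_0$, which is generated by the equation of $\mathcal C$. Here $E=\{1,x,y,e_0\}$, where $e_0$ is any quadric outside the span of $f_1$ and $f_2$. Thus $\cA$ is generated by the equation of $\mathcal C$, the elements $w_j$, and two more elements. These are $G_{x,1}$ and $G_{y,1}$ if $d$ is even, and $G_{1,1}$ and $G_{e_0,1}$ if $d$ is odd. Generators for this case were first given in \cite[Section 3]{CD} and, by means of Morley forms, in \cite[Section 5]{KPU}.

\begin{example}
Let $I=(x^7,x^5y^2,y^7)$, so that $f_1=x^2$, $f_2=y^2$, $p=x^5$, and $h=y^7$. With $e_0=xy$, the minimal generators of $\cA_{\ge1}$ are
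$$G_{1,3}=x^3T_1T_3-y^3T_2^2,\qquad G_{1,1}=xT_1^2T_3-yT_2^3,\qquad G_{xy,1}=yT_1^3T_3-xT_2^4.$$
Up to sign, these agree with the example in \cite[Section 3.1]{CD}.
\end{example}

\end{document}
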